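\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\def\debproof{\noindent{\bf Proof.} }
\def\finproof{\hfill{\small $\Box$}\medskip}

\newcommand{\bE}{{\bf E}}
\newcommand{\bH}{{\bf H}}
\newcommand{\bJ}{{\bf J}}
\newcommand{\bF}{{\bf F}}
\newcommand{\bG}{{\bf G}}
\newcommand{\bA}{{\bf A}}
\newcommand{\bK}{{\bf K}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bj}{{\bf j}}
\newcommand{\bn}{{\bf n}}
\newcommand{\ba}{{\bf a}}
\newcommand{\br}{{\bf r}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bv}{{\bf v}}
\newcommand{\bw}{{\bf w}}
\newcommand{\be}{{\bf e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\re}{\operatorname{Re}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
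\newtheorem{rem}{Remark}[section]

\begin{document}

\title{Uniqueness and stability for a three-dimensional inverse eddy current problem with sources and receivers in the air}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of a three-dimensional conductivity from eddy current measurements in which the source coils and the receivers both lie in the air. No current can then be driven through the surface of the conductor, so only part of the Cauchy data is available and the known uniqueness theorems for Maxwell's equations do not apply. We first prove a unique continuation property that compensates for the missing data. It holds for every Lipschitz conductivity if the conductor has a vertex, and for a generic smooth conductivity if the conductor is smooth. Under this property, magnetic measurements at one frequency, on arbitrarily small sets, determine the conductor and any $W^{2,\infty}$ conductivity that is known near the surface. For a polyhedron with a homogeneous surface layer, the value in that layer is determined too, and the recovery of the interior is logarithmically stable. Finally, electric measurements on a band of frequencies determine an arbitrary polyhedron and an arbitrary Lipschitz conductivity on it, with no assumption near the surface.
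\end{abstract}

\section{Introduction}\label{sect1}
In eddy current inversion, coils placed in the air induce currents in a conductor, and the resulting fields are recorded in the air. The method needs no electrical contact with the body. For this reason it is used in nondestructive testing, magnetic induction tomography, airborne prospecting and geomagnetic sounding \cite{RV,CLZ,HRT}. Its basic mathematical question is whether such measurements determine the conductivity.

Chen, Liang and Zou \cite{CLZ} raised the questions of uniqueness and stability for this model. They proved that the forward map is compact and, building on \cite{RCV}, that one experiment does not determine the secondary source. Whether varying the coils determines the conductivity itself was left undecided. Uniqueness is known when the full Cauchy data of Maxwell's equations are given \cite{CP,OPS,CZ}, also for vanishing permittivity \cite{AdH}. Those data require currents that cross the boundary, and so do the data in Calder\'on's problem \cite{SU,CR}, including its recently announced solution from one boundary patch \cite{OAI}. With coils, the normal current vanishes on the \emph{whole} boundary. This removes one of the two polarizations from the sources, and a magnetic receiver removes it from the observations as well. For such data it is known that the shape of the conductor is determined \cite{AH} (see also \cite{CJ}), and there are monotonicity relations \cite{TPZ}. Very recently Huang, Ren and Tang \cite{HRT} proved uniqueness for axisymmetric conductivities in a ball. They list general three-dimensional conductivities and general domains as open problems, both at one frequency and on a band of frequencies.

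We prove what appear to be the first uniqueness theorems for general three-dimensional conductivities from such data. The obstruction is the possible existence of \emph{silent} fields, which carry currents under the surface but have no magnetic field outside. A homogeneous ball supports many of them. We show that a single vertex of the conductor excludes them all, whatever the Lipschitz conductivity. On a smooth conductor, including the ball, a generic conductivity excludes them. In either situation we obtain the following.
\begin{itemize}
\item Magnetic data at one frequency determine every $W^{2,\infty}$ conductivity that is known near the surface. Polyhedra with a homogeneous surface layer are determined, together with their conductivities, without any prior knowledge (Theorem \ref{thm:one}). For a known polyhedron and layer the recovery is logarithmically stable (Theorem \ref{thm:stab}).
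\item Magnetic data on a band of frequencies determine the full Dirichlet-to-Neumann map of electrical impedance tomography, for arbitrary bounded measurable anomalies under a known surface layer (Theorem \ref{thm:eit}).
\item The electric field, which is the quantity measured in \cite{CLZ}, determines on a band of frequencies a conductivity that is unknown up to the surface. On a polyhedron this covers \emph{all} Lipschitz conductivities (Theorem \ref{thm:band}).
\end{itemize}
We do not settle the case of a ball whose surface layer is exactly homogeneous. Remark \ref{rem:ball} shows that Theorem \ref{thm:eit} is false there.

Several of our tools are classical. Divergence-free fields with zero boundary values also obstruct energy decay in thermoelasticity \cite{LZ}, and the rigidity caused by corners is familiar in scattering theory \cite{BPS}. At a vertex we use the Dirichlet quotients of \cite{AN,FS}. Continuation through a known layer goes back to \cite{AU}; see \cite{BMR} for Maxwell's equations. The exponential solutions are a variant of those in \cite{SU,CP,Ha}, and the use of spectral data is in the spirit of \cite{NSU}. The new ingredients are the exclusion of silent fields and the locality argument of Section \ref{sect5}.

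The paper is organized as follows. Section \ref{sect2} sets up the forward problem and the data. Section \ref{sect3} proves the unique continuation results. Section \ref{sect4} treats one frequency, Section \ref{sect5} treats a band of frequencies, and Section \ref{sect6} contains concluding remarks.

\section{The forward problem}\label{sect2}
The conductor $D\subset\R^3$ is a bounded Lipschitz domain with connected boundary and outward normal $\bn$. The air $\Omega_0=\R^3\setminus\overline D$ is then connected, and so is each collar
$$D_\delta=\{x\in D~|~\dist(x,\partial D)<\delta\}.$$
The permeability is normalized to $1$. The conductivity $\sigma$ is real, bounded, measurable and uniformly positive in $D$. It is scalar unless we explicitly allow symmetric matrices. We write $\rho=\sigma^{-1}$ and $\lambda=-i\omega$, where $\omega>0$ is the frequency. The eddy current equations are
\begin{equation}\label{eddy}
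\curl\bE=-\lambda\bH,\quad \curl\bH=\sigma 1_D\bE+\bJ_s\quad\mbox{in }\R^3,\qquad \dv\bE=0\quad\mbox{in }\Omega_0 .
\end{equation}
A \emph{coil} is a source $\bJ_s=\curl\bG$ with $\bG\in C_0^\infty(\Omega_0)$. We use the same symbols for spaces of scalar and of vector functions. The pairing $(\bu,\bv)=\int_{\R^3}\bu\cdot\bv\,dx$ involves no complex conjugation. We set $\Phi(x)=1/(4\pi|x|)$ and $Nf=\Phi*f$.

\subsection{The $\bH$-based model and its inverse problems}
Let
\begin{gather*}
V=\{\bv\in H(\curl;\R^3)~|~\curl\bv=0\mbox{ in }\Omega_0\},\qquad V_0=\{\bv\in V~|~\dv\bv=0\},\\
a_\lambda(\bu,\bv)=\int_D\rho\curl\bu\cdot\curl\bv\,dx+\lambda(\bu,\bv).
\end{gather*}
For $\lambda\in\C\setminus(-\infty,0]$ we have $|a_\lambda(\bv,\overline\bv)|\ge c\|\bv\|^2_{H(\curl)}$ on $V$. Hence every $\bG\in H(\curl;\R^3)$ defines a unique field $\bH^\bG$, and every $\bF\in L^2(\R^3)$ a unique $R\bF\in V$, by
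\begin{equation}\label{weak}
\bH^\bG\in\bG+V,\quad a_\lambda(\bH^\bG,\bv)=0,\qquad a_\lambda(R\bF,\bv)=(\bF,\bv)\qquad\forall\,\bv\in V.
\end{equation}
Both depend analytically on $\lambda$, and $(R\bF,\bF')=(\bF,R\bF')$. Since $V$ contains all square integrable gradients, $\bH^\bG$ and $\lambda R\bF-\bF$ are divergence free. For a coil, $\bH^\bG=\bG-\lambda R\bG$ is the magnetic field in \eqref{eddy}.

Let $X$ be the space of divergence-free fields in $L^2(\R^3)$ that vanish in $\Omega_0$. Its orthogonal complement in $L^2(D)$ is $\nabla H^1(D)$, and $\curl:V_0\to X$ is an isomorphism with inverse $\curl N$. For a coil, the eddy current $\bj=1_D\curl\bH^\bG$ belongs to $X$ and $\bH^\bG=\curl N(\bJ_s+\bj)$. Testing \eqref{weak} with $\curl N\bj'$ gives
\begin{equation}\label{current}
\int_D(\rho\bj+\lambda N\bj)\cdot\bj'\,dx=-\lambda\int_D N\bJ_s\cdot\bj'\,dx\qquad\forall\,\bj'\in X .
\end{equation}
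Thus $\rho\bj=-\lambda N(\bJ_s+\bj)+\nabla\phi$ in $D$ for some $\phi\in H^1(D)$. We extend $\phi$ to a decaying harmonic function in $\Omega_0$, choosing its additive constant so that $D$ carries no net charge. The right-hand side then defines the electric field $\bE^\bG\in H_{loc}(\curl;\R^3)$ in \eqref{eddy}.

Fix two open balls $O_s$ and $O_r$ with closures in $\Omega_0$. They may be arbitrarily small, and they may be disjoint. We consider two kinds of data.
\begin{itemize}
\item The \emph{magnetic data} are the fields $\bH^\bG|_{O_r}$ for $\bG\in C_0^\infty(O_s)$. Equivalently, they are the operator $M(\omega):L^2(O_s)\to L^2(O_r)$, $\bG\mapsto(R\bG)|_{O_r}$.
\item The \emph{electric data} are the fields $\bE^\bG|_{O_r}$ for $\bG\in C_0^\infty(O_s)$. They determine the magnetic data by \eqref{eddy}.
\end{itemize}
When two media $(D_1,\sigma_1)$ and $(D_2,\sigma_2)$ are compared, we assume that both balls lie in the unbounded component $\mathcal O$ of $\R^3\setminus(\overline D_1\cup\overline D_2)$.

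\subsection{Local solutions and their regularity}
We call $\bH\in H_{loc}(\curl;U)$ a \emph{solution} in an open set $U\subset D$ if $\curl(\rho\curl\bH)+\lambda\bH=0$ there. Its electric field is $\bE=\rho\curl\bH$. If $\lambda\ne0$, then $\dv\bH=0$ and hence $\bH\in H^1_{loc}(U)$. Where $\sigma$ is scalar and Lipschitz, a divergence-free field is a solution if and only if
\begin{equation}\label{lap}
\Delta\bH+\nabla\log\sigma\times\curl\bH-\lambda\sigma\bH=0 .
\end{equation}
It then satisfies $|\Delta\bH|\le C(|\bH|+|\nabla\bH|)$. By the classical unique continuation theorem \cite{Ar}, a field satisfying this inequality in a connected open set vanishes identically if it vanishes in an open subset.

\begin{lem}\label{lem:T}
Let $T=R_1-R_2$ be the difference of the operators of two media, which may be matrix-valued. Then $T$ is symmetric. For every $\bF\in L^2(\R^3)$, the field $T\bF$ is divergence free, harmonic in $\mathcal O$, and satisfies $\|T\bF\|_{H^1(\R^3)}\le C\|\bF\|_{L^2}$. If $D_1=D_2$ and $\sigma_1=\sigma_2$ in $D_\delta$, then $T\bF$ is a solution in $D_\delta$.
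\end{lem}
\debproof
Both $R_k\bF$ have divergence $\lambda^{-1}\dv\bF$. Their curls are bounded in $L^2$ by $C\|\bF\|_{L^2}$ and vanish in $\mathcal O$. In the last case they solve the same inhomogeneous equation in $D_\delta$.
\finproof

\section{Unique continuation from the air}\label{sect3}
Let $\sigma$ be scalar and Lipschitz in some collar. We call $\bH\in H^1(\R^3)$ \emph{silent in $D_\delta$} if it is divergence free, vanishes in $\Omega_0$, and is a solution in $D_\delta$ for some $\lambda\in\C$. The following property depends only on $\sigma$ near $\partial D$.

\medskip\noindent
{\bf Property (U).} \emph{For all small $\delta>0$, every field that is silent in $D_\delta$ vanishes in $D_\delta$.}
\medskip

This is not a Cauchy problem. A silent field vanishes on $\partial D$, but the divergence condition forces only the normal component of $\partial_\bn\bH$ to vanish. The tangential components, which describe the current along the surface, remain free.

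\subsection{Conductors with a vertex}
A \emph{flat piece} is a nonempty relatively open subset of $\partial D$ contained in a plane. We say that $D$ has a \emph{vertex} at $p$ if it coincides near $p$ with a cone with apex $p$ whose boundary contains three flat pieces with linearly independent normals. Nothing is required of the rest of $\partial D$. Every Lipschitz polyhedron has a vertex, for instance at an extreme point of its convex hull.

\begin{thm}\label{thm:vertex}
If $D$ has a vertex, then {\rm (U)} holds for every $\sigma$ that is Lipschitz near $\partial D$.
\end{thm}
\debproof
Let $p=0$, let $\mathcal C$ be the cone, and let $S=\mathcal C\cap\mathbb S^2$. The cone is connected because $D$ is Lipschitz. Let $\bH$ be silent. By unique continuation it suffices to show that $\bH$ vanishes near $0$. We suppose that it does not, and extract a nonzero homogeneous silent field.

Let $\Delta_S$ be the Dirichlet Laplacian of $S$ and put $L=(\frac14-\Delta_S)^{1/2}$. This operator has domain $H^1_0(S)$ and compact resolvent. For large $t$ set $u(t)=e^{-t/2}\bH(e^{-t}\,\cdot)|_S$. With norms in $L^2(S)$, equation \eqref{lap} gives
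$$u''-L^2u=F,\qquad \|F\|\le Ce^{-t}(\|Lu\|+\|u'\|).$$
A cutoff and the Fourier transform in $t$ show that $u''$, $Lu'$ and $L^2u$ are locally square integrable. The pair $w=(Lu-u',Lu+u')$ satisfies
$$w'=-Bw+f,\qquad B={\rm diag}(L,-L),\qquad \|f\|\le Ce^{-t}\|w\| .$$
Moreover $\int^\infty\|w\|^2dt<\infty$, by $\nabla\bH\in L^2$ and the Poincar\'e inequality on $S$.

Where $w\neq0$, put $\hat w=w/\|w\|$ and $Q=\langle B\hat w,\hat w\rangle$, using the Hermitian product. Then
\begin{align}
(\log\|w\|)'&=-Q+O(e^{-t}),\label{q1}\\
Q'&=-2\|(B-Q)\hat w\|^2+2\re\big\langle(B-Q)\hat w,f/\|w\|\big\rangle\le-\|(B-Q)\hat w\|^2+Ce^{-2t}.\label{q2}
\end{align}
By assumption $w(t_0)\ne0$ for some $t_0$. By \eqref{q2}, $Q$ stays bounded above for $t>t_0$ as long as $w\ne0$. So by \eqref{q1}, $w$ never vanishes for $t>t_0$. Again by \eqref{q2}, $Q$ has a limit $\nu\in[-\infty,\infty)$. If $\nu<0$, then $\|w\|$ grows exponentially, which is impossible. Hence $\nu\ge0$, and integrating \eqref{q2} yields $t_n\to\infty$ with $(B-\nu)\hat w(t_n)\to0$.

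Since $B$ has compact resolvent, a subsequence of $\hat w(t_n)$ converges to a unit eigenvector with eigenvalue $\nu$. Its second component is zero because $\nu\ge0$ and $L>0$. Therefore
$$\frac{u(t_n)}{\|w(t_n)\|}\to\Psi\ \mbox{ in }H^1_0(S),\qquad \frac{u'(t_n)}{\|w(t_n)\|}\to-\nu\Psi\ \mbox{ in }L^2(S),\qquad L\Psi=\nu\Psi,\quad\Psi\ne0 .$$
In the variables $(t,\theta)$, the condition $\dv\bH=0$ reads
$$-\theta\cdot(u'+u/2)+\sum_{i=1}^3(\nabla_Su_i)_i=0 .$$
By continuity it holds for every $t$, and it passes to the limit. Thus ${\bf P}(r\theta)=r^{\nu-1/2}\Psi(\theta)$ is harmonic and divergence free in $\mathcal C$, and it vanishes on $\partial\mathcal C\setminus\{0\}$.

On a flat piece with normal $\bn_i$, the field ${\bf P}$ is smooth by reflection and its tangential derivatives vanish. Hence $\partial_{\bn_i}(\bn_i\cdot{\bf P})=\dv{\bf P}=0$ there. The harmonic function $\bn_i\cdot{\bf P}$ has zero Cauchy data, so it vanishes throughout $\mathcal C$. The three normals span $\R^3$, so ${\bf P}=0$, a contradiction.
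\finproof

\subsection{Conductors with three flat pieces}
If the surface layer is homogeneous, the flat pieces need not meet, and the continuation is quantitative.

\begin{thm}\label{thm:flat}
Suppose that $\partial D$ contains three flat pieces with linearly independent normals, and that $\sigma$ equals a constant $\sigma_0$ in $D_\delta$. Let $S\subset D_\delta$ be compact, $O\subset\Omega_0$ a ball, and $\lambda\in\C$. There are $C>0$ and $\theta\in(0,1)$ such that every $\bH\in V_0$ which is a solution in $D_\delta$ satisfies
\begin{equation}\label{holder}
\|\bH\|_{L^2(S)}\le C\|\bH\|_{L^2(O)}^\theta\|\bH\|_{L^2(\R^3)}^{1-\theta}.
\end{equation}
In particular {\rm (U)} holds.
\end{thm}
\debproof
Let $\Gamma_i$ be a flat piece with normal $\bn_i$, and put $h=\bn_i\cdot\bH$. Let $\varphi$ be a test function in the connected open set $W_i=\Omega_0\cup\Gamma_i\cup D_\delta$. The field $\varphi\bn_i$ has zero tangential trace on $\partial D$, so
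$$\langle\Delta h,\varphi\rangle=-\sigma_0\int_D\bE\cdot\curl(\varphi\bn_i)\,dx=\lambda\sigma_0\int_Dh\varphi\,dx .$$
Hence $|\Delta h|\le C|h|$ in $W_i$, across the interface as well. The three-ball inequality, iterated along chains of balls in $W_i$ (see \cite{ARRV}), gives \eqref{holder} for $h$. The three components $\bn_i\cdot\bH$ control $\bH$.
\finproof

\subsection{Smooth conductors}
On a smooth surface, small inhomogeneities of $\sigma$ take over the role of the vertex.

\begin{thm}\label{thm:generic}
Suppose that $\partial D$ contains a nonempty relatively open piece $\Gamma$ of class $C^\infty$. Then {\rm (U)} holds for all $\sigma$ in a dense $G_\delta$ subset of the positive functions in $C^\infty(\overline D)$.
\end{thm}
\debproof
Let $p$ range over a countable dense subset of $\Gamma$, and let $n$ be so large that $B_{1/n}(p)\cap\partial D\subset\Gamma$. Let $\mathcal F_{p,n}$ be the set of $\sigma$ for which, for some $|\lambda|\le n$, equation \eqref{lap} has a solution in $D\cap B_{1/n}(p)$ with
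$$\dv\bH=0,\qquad \bH=0\mbox{ on }\Gamma\cap B_{1/n}(p),\qquad\|\bH\|_{H^1}\le1,\qquad|\nabla\bH(p)|\ge1/n .$$
Boundary regularity for the Dirichlet problem shows that such solutions are smooth up to $\Gamma$. They are bounded in $C^{1,1/2}$ near $p$ as long as $\log\sigma$ is bounded in $C^1$. Hence $\mathcal F_{p,n}$ is closed. If $\sigma$ belongs to none of these sets, then every silent field has $\nabla\bH=0$ on $\Gamma$. It thus has zero Cauchy data and vanishes in the collar. By Baire's theorem it remains to prove that $\mathcal F_{p,n}$ has empty interior.

Choose coordinates in which $p=0$ and the inward normal at $p$ is $\be_3$. Let $b\ge0$ be a nonzero smooth function, radial about the point $\be_3$ and supported in $B_{1/2}(\be_3)$. Given $\sigma$ and an integer $k\ge1$, put
$$\sigma_d(x)=\sigma(x)\exp\big(d^{k+1}b(x/d)\big).$$
Then $\sigma_d\to\sigma$ in $C^k$ as $d\to0$. Since $k$ is arbitrary, it suffices to show that $\sigma_d\notin\mathcal F_{p,n}$ for small $d$.

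Suppose that there are fields $\bH_d$ and numbers $\lambda_d$ as above along a sequence $d\to0$. We may assume that $\bH_d\to\bH$ in $C^1$ near $0$. The boundary and divergence conditions give $\partial_1\bH(0)=\partial_2\bH(0)=0$ and $\partial_3H_3(0)=0$. As $\nabla\bH(0)\neq0$, the vector $\bJ=\curl\bH(0)=(J_1,J_2,0)$ is nonzero.

Let $\mathcal L_d$ be the operator in \eqref{lap} with the coefficients $\sigma$ and $\lambda_d$. Then
$$\mathcal L_d\bH_d={\bf f}_d:=-d^k(\nabla b)(x/d)\times\curl\bH_d+\lambda_d(\sigma_d-\sigma)\bH_d .$$
The functions $d^{-k}{\bf f}_d(dy)$ are supported in $\supp b$ and converge uniformly to $-\nabla b\times\bJ$. Fix a small domain $U\subset D\cap B_{1/n}$ that agrees with $D$ near $0$ and on which $-\mathcal L_d$ is uniformly coercive. Solve $\mathcal L_d\bw_d={\bf f}_d$ with $\bw_d\in H^1_0(U)$. Then
$$\|\nabla\bw_d\|_{L^2}\le C\|{\bf f}_d\|_{L^{6/5}}\le Cd^{k+5/2}.$$
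So the fields $\bW_d(y)=d^{-k-2}\bw_d(dy)$, extended by zero, have bounded Dirichlet integrals. A subsequence converges weakly to a field $\bW\in L^6(\R^3)$ with $\nabla\bW\in L^2$, such that
$$\bW=0\quad\mbox{for }y_3<0,\qquad\Delta\bW=-\nabla b\times\bJ\quad\mbox{for }y_3>0 .$$

The remainder $\bv_d=\bH_d-\bw_d$ is bounded in $H^1(U)$, vanishes on $\Gamma$ near $0$, and solves $\mathcal L_d\bv_d=0$. The coefficients of $\mathcal L_d$ are uniformly smooth, so $\bv_d$ is bounded in $C^{k+3}$ near $0$. From $\dv\bH_d=0$ we obtain
$$\dv\bW_d(y)=-d^{-k-1}(\dv\bv_d)(dy).$$
The derivatives of order $k+2$ of the right-hand side tend to zero. Therefore $\dv\bW$ is a polynomial in the upper half-space. It is square integrable, so it is zero.

It follows that $W_3=\partial_3W_3=0$ on $\{y_3=0\}$. Hence $\Delta W_3=J_1\partial_2b-J_2\partial_1b$ in all of $\R^3$. Since $b$ is radial, outside $\supp b$ we get
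$$W_3(y)=\Big(\int b\,dy\Big)(J_2\partial_1-J_1\partial_2)\Phi(y-\be_3).$$
This does not vanish identically for $y_3<0$, a contradiction.
\finproof

\section{Recovery at one frequency}\label{sect4}
\subsection{The conductor and its surface conductivity}
The first assertion below is of the kind proved in \cite{AH,CJ}. We include a proof by singular sources, as in \cite{Is}, because it also gives the second.

\begin{lem}\label{lem:shape}
If $M_1(\omega)=M_2(\omega)$ for one $\omega>0$, then $D_1=D_2$. Moreover, $\sigma_1=\sigma_2$ on every flat piece near which both are Lipschitz.
\end{lem}
\debproof
By Lemma \ref{lem:T} and analytic continuation, $T\bF=0$ in $\mathcal O$ for $\bF\in L^2(O_s)$. By symmetry and a second continuation, the same holds for all $\bF\in L^2(\mathcal O)$. For real $\bG\in C_0^\infty(\mathcal O)$ we have $\overline{\bH^\bG}-\bG\in V$, and therefore
$$\int_D\rho|\bj|^2dx=\re a_\lambda(\bH^\bG,\overline{\bH^\bG})=\re a_\lambda(\bH^\bG,\bG)=\re\big[\lambda(\bG-\lambda R\bG,\bG)\big].$$
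So this Joule loss is the same in both media. We take $\bG=\eta\,{\bf m}$, where ${\bf m}$ is a unit vector and $\eta$ is a narrow bump of integral one, radial about $y\in\mathcal O$. On the conductors, $N\bJ_s$ then equals $\bA=\nabla\Phi(\cdot-y)\times{\bf m}$.

Suppose $D_1\ne D_2$. If $\partial\mathcal O\subset\partial D_1\cap\partial D_2$, then $\mathcal O$ would be open and closed in each of the two connected exteriors, and would equal both. After relabelling there is therefore a point $p\in\partial\mathcal O\cap\partial D_1$ outside $\overline D_2$. Let $y\to p$ and put $d=|y-p|$. The form in \eqref{current} is coercive, so $\|\bj_2\|_{L^2}\le C\|\bA\|_{L^2(D_2)}$ stays bounded.

In $D_1$ we have $\curl(\rho_1\bj_1)=-\lambda(\curl\bA+\curl N\bj_1)$. Thus $\|\curl\bA\|_{H^{-1}(D_1)}\le C\|\bj_1\|_{L^2}$. The dipole field satisfies $|\curl\bA|\ge c|x-y|^{-3}$ and $|\nabla\curl\bA|\le C|x-y|^{-4}$. By the interior cone condition, $D_1$ contains a ball of radius $cd$ on which $\curl\bA$ is nearly constant and of size $d^{-3}$. Testing with a bump in this ball gives $\|\bj_1\|_{L^2}\ge cd^{-1/2}$. This contradicts the equality of the losses.

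Now let $p$ lie on a flat piece, and take $y=p+d\bn$ and ${\bf m}=\bn$. Let $\chi$ be a fixed cutoff with small support, radial about $p$ and equal to $1$ near $p$. The field $\bA$ is divergence free and orthogonal to $\bn$ and to $x-p$. Hence $\bj^0=-\lambda\sigma(p)\chi1_D\bA$ belongs to $X$. In $D$ we have $|\rho\bj^0+\lambda\bA|\le C|x-p|^{-1}$. Also $N\bj^0$ is bounded in $L^2(D)$, because $\bj^0$ is bounded in $L^{6/5}$. By \eqref{current}, $\|\bj-\bj^0\|_{L^2}\le C$ as $d\to0$. Scaling now gives
$$\lim_{d\to0}\ d\int_D\rho|\bj|^2dx=\omega^2\sigma(p)\int_{x_3<0}|\nabla\Phi(x-\be_3)\times\be_3|^2dx .$$
The last integral is finite and positive, so $\sigma_1(p)=\sigma_2(p)$.
\finproof

\subsection{From the air to the interior}
Let $D_1=D_2=D$, and suppose that $\sigma_1$ and $\sigma_2$ are equal, scalar and Lipschitz in $D_\delta$. Elsewhere they may be measurable and matrix-valued. Fix $\chi\in C_0^\infty(D)$ with $\chi=1$ near $D\setminus D_\delta$, and put $S=\supp\nabla\chi\subset D_\delta$. Let $T_S:L^2(S)\to L^2(S)$ be the map $\bF\mapsto(T\bF)|_S$.

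\begin{lem}\label{lem:interior}
Let $\lambda\in\C\setminus(-\infty,0]$. For $k=1,2$, let $\bH_k$ be any solution for $\sigma_k$ in a neighborhood of $\supp\chi$. Then
\begin{equation}\label{ident}
\Big|\int_D(\sigma_1-\sigma_2)\bE_1\cdot\bE_2\,dx\Big|\le C\|T_S\|\,\|\bH_1\|_{H^1(S)}\|\bH_2\|_{H^1(S)} .
\end{equation}
If {\rm (U)} holds, $\delta$ is small and the magnetic data agree at $\lambda$, then $T_S=0$.
\end{lem}
\debproof
The field $\bF_k=\curl(\rho_k\nabla\chi\times\bH_k)+\nabla\chi\times\bE_k$ is supported in $S$, and $\|\bF_k\|_{L^2}\le C\|\bH_k\|_{H^1(S)}$. The product rule gives $R_k\bF_k=\chi\bH_k$. By \eqref{weak} and symmetry,
$$(T\bF_1,\bF_2)=\int_D(\rho_2-\rho_1)\curl(\chi\bH_1)\cdot\curl(\chi\bH_2)\,dx=\int_D(\sigma_1-\sigma_2)\bE_1\cdot\bE_2\,dx .$$
This proves \eqref{ident}.

Let the data agree and let $\bF\in L^2(O_s)$. Then $T\bF$ vanishes in $O_r$, hence in $\Omega_0$. By Lemma \ref{lem:T} it is silent, so it vanishes in $D_\delta$. By symmetry, $T\bF=0$ in $O_s$ for every $\bF\in L^2(S)$. Repeating the argument for these $\bF$ gives $T_S=0$.
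\finproof

\subsection{Exponentially growing solutions}
Lemma \ref{lem:interior} frees the solutions from the constraint $\bn\cdot\bE=0$ on $\partial D$. We may therefore use the following family.

\begin{lem}\label{lem:cgo}
Let $\sigma\in W^{2,\infty}(\R^3)$ be uniformly positive, with $\sigma-1$ supported in the ball $B_\ell$. Let $\zeta,\ba\in\C^3$ satisfy
$$\zeta\cdot\zeta=\lambda,\qquad\zeta\cdot\ba=0,\qquad|\ba|\le2,\qquad\tau\le|\re\zeta|\le|\zeta|\le4\tau .$$
For $\tau\ge\tau_0$ there is a solution $\bH$ in $B_\ell$ with $\|\bH\|_{H^1(B_\ell)}\le Ce^{C\tau}$ and
$$\bE=e^{\zeta\cdot x}(\ba+\zeta\psi+\br),\qquad\|\psi\|_{L^2(B_\ell)}+\|\br\|_{L^2(B_\ell)}\le C/\tau .$$
The constants depend only on $\lambda$, $\ell$, $\inf\sigma$ and $\|\sigma\|_{W^{2,\infty}}$.
\end{lem}
\debproof
We seek $\bE=\bA+\nabla\phi$, where
\begin{equation}\label{pot}
-\Delta\bA+\lambda\sigma\bA-\lambda\phi\nabla\sigma=0,\qquad-\dv(\sigma\nabla\phi)+\lambda\sigma^2\phi-\nabla\sigma\cdot\bA=0 .
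\end{equation}
Put $g=\dv\bA+\lambda\sigma\phi$. The two equations give
\begin{equation}\label{gauge}
\curl\curl\bE+\lambda\sigma\bE=\nabla g,\qquad\dv(\sigma\bE)=\sigma g,\qquad\mbox{hence}\quad-\Delta g+\lambda\sigma g=0 .
\end{equation}
Write $\bA=e^{\zeta\cdot x}(\ba+\bv)$ and $\phi=e^{\zeta\cdot x}\sigma^{-1/2}w$. Set $\gamma=\sigma^{-1/2}\nabla\sigma$, $q=\sigma^{-1/2}\Delta\sigma^{1/2}$ and $P=-\Delta-2\zeta\cdot\nabla$. Then \eqref{pot} becomes
\begin{equation}\label{sys}
\begin{aligned}
P\bv+\lambda(\sigma-1)\bv-\lambda w\gamma&=-\lambda(\sigma-1)\ba,\\
Pw+\big(q+\lambda(\sigma-1)\big)w-\gamma\cdot\bv&=\gamma\cdot\ba .
\end{aligned}
\end{equation}

Following \cite{Ha}, we work in a cube $(-2\ell,2\ell)^3$ whose first axis is parallel to $\re\zeta$. We use functions that are antiperiodic in the first variable and periodic in the others. On the corresponding modes $e^{ik\cdot x}$, the symbol $|k|^2-2i\zeta\cdot k$ of $P$ has modulus at least $c\tau$, because $|k_1|\ge\pi/(4\ell)$. Its modulus is at least $|k|^2/2$ when $|k|\ge16\tau$. So in $L^2$,
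$$\|P^{-1}\|\le C/\tau,\qquad\|\nabla P^{-1}\|\le C,\qquad\|\nabla^2P^{-1}\|\le C\tau .$$
For large $\tau$, a Neumann series solves \eqref{sys} with $\|(\bv,w)\|_{L^2}\le C/\tau$ and $\|(\bv,w)\|_{H^2}\le C\tau$. The right-hand side of \eqref{sys} is compactly supported and bounded in $H^1$, and $\nabla$ commutes with $P^{-1}$. The zeroth-order terms on the left are $O(1/\tau)$ in $L^2$. Hence also $\|(\bv,w)\|_{H^1}\le C/\tau$.

The function $\hat g=e^{-\zeta\cdot x}g=(\nabla+\zeta)\cdot\bv+\lambda\sigma^{1/2}w$ lies in the antiperiodic $H^1$ space. By \eqref{gauge} it satisfies $P\hat g+\lambda(\sigma-1)\hat g=0$ inside the cube. The same equation holds across the faces, since there $\sigma=1$, $P\bv=0$ and $Pw=0$. Thus $\hat g=0$ for large $\tau$. By \eqref{gauge}, $\bH=-\lambda^{-1}\curl\bA$ is a solution with electric field $\bE$. The lemma follows with $\psi=\sigma^{-1/2}w$ and $\br=\bv+\nabla\psi$.
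\finproof

\subsection{Uniqueness and stability}
\begin{thm}\label{thm:one}
Let $\sigma_k\in W^{2,\infty}_{loc}(D_k)$ for $k=1,2$, and suppose that the magnetic data agree at one frequency $\omega>0$. Then $D_1=D_2=:D$. Moreover $\sigma_1=\sigma_2$ in each of the following cases.
\begin{itemize}
\item[\rm(a)] $D$ has a vertex, and $\sigma_1,\sigma_2$ are equal and Lipschitz near $\partial D$.
\item[\rm(b)] $\partial D$ has three flat pieces with linearly independent normals, for instance $D$ is a polyhedron, and each $\sigma_k$ is constant near $\partial D$.
\item[\rm(c)] $\partial D$ has a smooth piece, for instance $D$ is a ball, and near $\partial D$ both $\sigma_k$ coincide with the same member of the dense $G_\delta$ set of Theorem \ref{thm:generic}.
\end{itemize}
\end{thm}
\debproof
By Lemma \ref{lem:shape} the conductors agree, and in case (b) so do the two constants. In every case (U) holds by Section \ref{sect3}. Thus $T_S=0$ by Lemma \ref{lem:interior}.

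Choose $\tilde\chi\in C_0^\infty(D)$ with $0\le\tilde\chi\le1$ and $\tilde\chi=1$ near $\supp\chi$. We apply Lemma \ref{lem:cgo} to $\tilde\chi\sigma_k+1-\tilde\chi$. Given $\xi\in\R^3$, take an orthonormal basis with $\xi=|\xi|\be_3$. For $\tau\ge C_0(1+|\xi|)$ put
$$\zeta_{1,2}=\frac{i\xi}2\pm\Big(\tau\be_1+i\sqrt{\tau^2-|\xi|^2/4-\lambda}\ \be_2\Big),\qquad\ba_{1,2}=\be_3\mp\frac{i|\xi|}{2\tau}\be_1 .$$
These vectors satisfy the hypotheses of that lemma. In addition $\zeta_1+\zeta_2=i\xi$ and
$$\ba_1\cdot\ba_2=1+\frac{|\xi|^2}{4\tau^2},\qquad\ba_1\cdot\zeta_2=\ba_2\cdot\zeta_1=i|\xi|,\qquad\zeta_1\cdot\zeta_2=-\frac{|\xi|^2}2-\lambda .$$
Consequently $\|\bE_1\cdot\bE_2-e^{i\xi\cdot x}\|_{L^1(D)}\le C(1+|\xi|)/\tau$. With $f=\sigma_1-\sigma_2$, inequality \eqref{ident} gives
\begin{equation}\label{fourier}
\Big|\int_Dfe^{i\xi\cdot x}dx\Big|\le C\,\frac{1+|\xi|}\tau+Ce^{C\tau}\|T_S\| .
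\end{equation}
Since $T_S=0$, letting $\tau\to\infty$ yields $f=0$.
\finproof

\begin{thm}\label{thm:stab}
Let $D$ be as in Theorem \ref{thm:one}{\rm(b)}, and fix $\omega,\sigma_0,\delta,m>0$. Suppose that $\sigma_k=\sigma_0$ in $D_\delta$, $\sigma_k\ge1/m$ and $\|\sigma_k\|_{W^{2,\infty}(D)}\le m$. If $\epsilon=\|M_1(\omega)-M_2(\omega)\|\le1/2$, then
$$\|\sigma_1-\sigma_2\|_{L^2(D)}\le C|\log\epsilon|^{-4/9},$$
where $C$ is independent of $\sigma_1$ and $\sigma_2$.
\end{thm}
\debproof
We apply \eqref{holder} to $T\bF$, using Lemma \ref{lem:T}. For $\bF\in L^2(O_s)$ this gives $\|T\bF\|_{L^2(S)}\le C\epsilon^\theta\|\bF\|$. By symmetry, $\|T\bF\|_{L^2(O_s)}\le C\epsilon^\theta\|\bF\|$ for $\bF\in L^2(S)$. A second application of \eqref{holder} gives $\|T_S\|\le C\epsilon^{\theta'}$ for some $\theta'>0$.

We may assume that $\epsilon$ is small. Take $\tau=c|\log\epsilon|$, with $c$ so small that the last term in \eqref{fourier} is $O(1/\tau)$. Use \eqref{fourier} for $|\xi|\le r=\tau^{2/9}$, and the bound on $\|f\|_{H^2(\R^3)}$ for $|\xi|>r$. Then $\|f\|^2_{L^2}\le C(r^5\tau^{-2}+r^{-4})\le C\tau^{-8/9}$.
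\finproof

\section{Recovery from a band of frequencies}\label{sect5}
Let $I\subset(0,\infty)$ be a nonempty open interval. Let $\Lambda_\sigma$ denote the Dirichlet-to-Neumann map of $\dv(\sigma\nabla u)=0$ in $D$. We shall use the theorem of Caro and Rogers \cite{CR}: on a bounded Lipschitz domain in $\R^3$, two uniformly positive Lipschitz conductivities with the same Dirichlet-to-Neumann map are equal.

\subsection{Discontinuous anomalies}
\begin{thm}\label{thm:eit}
Let $\sigma_1,\sigma_2$ be bounded, measurable, uniformly positive and possibly matrix-valued in $D$. Suppose that near $\partial D$ they are equal, scalar and Lipschitz, and that {\rm (U)} holds. If the magnetic data agree for $\omega\in I$, then $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$.
\end{thm}
\debproof
By analyticity the data agree for all $\lambda>0$. Let $u_k\in H^1(D)$ be real solutions of $\dv(\sigma_k\nabla u_k)=0$. Since $\partial D$ is connected, $\sigma_k\nabla u_k=\curl\bG_k$ for some $\bG_k\in H^1(D)$ \cite[Ch.~I, Theorem 3.4]{GR}. Let $\bH_k=\bG_k+\bv_k$ be the solution in $D$ with $\bv_k\in H_0(\curl;D)$. We test with $\bv_k$ and use $\int_D\nabla u_k\cdot\curl\bv_k\,dx=0$. This gives
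$$\int_D\rho_k\curl\bv_k\cdot\curl\bv_k\,dx=-\lambda\int_D(\bG_k+\bv_k)\cdot\bv_k\,dx\le\frac\lambda4\|\bG_k\|^2_{L^2}.$$
So $\bE_k\to\nabla u_k$ in $L^2(D)$ as $\lambda\to0$. Lemma \ref{lem:interior} now yields $\int_D(\sigma_1-\sigma_2)\nabla u_1\cdot\nabla u_2\,dx=0$, which is the assertion.
\finproof

Thus, under a known surface layer with property (U), coils determine the conductivity in every class in which electrodes do. Examples are Lipschitz conductivities \cite{CR} and the inclusions with jumps treated in \cite{Is}.

\begin{rem}\label{rem:ball}\rm
Property (U) cannot be omitted from Theorem \ref{thm:eit}. Let $D$ be the unit ball, $\sigma_1=1$ and $\sigma_2={\rm Id}+c(x)\,x\otimes x$, where $c\in C_0^\infty(D)$ is nonnegative and nonzero. For any coil, the current in the first medium satisfies $\Delta(x\cdot\bj)=\lambda\,x\cdot\bj$ in $D$ and $x\cdot\bj=0$ on $\partial D$. Hence $x\cdot\bj=0$, and the same fields solve the problem for $\sigma_2$. All magnetic and electric data therefore agree. But $\Lambda_{\sigma_1}\ne\Lambda_{\sigma_2}$, because the minimal energy with boundary value $x_1$ is strictly larger for $\sigma_2$.
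\end{rem}

\subsection{Conductivities that are unknown up to the surface}
We now drop all prior knowledge of the surface layer. For $\bG,\bG'\in H(\curl;\R^3)$ define the symmetric form
$$Z_\lambda(\bG,\bG')=a_\lambda(\bH^\bG,\bG')=a_\lambda(\bH^\bG,\bH^{\bG'}).$$
A general $\bG$ describes a grounded source, which drives the current $g=\bn\cdot\curl\bG$ through $\partial D$. Here $g$ belongs to the space $H^{-1/2}_\diamond(\partial D)$ of functionals with mean zero. If $\bG$ is a coil and $\bG'\in C_0^\infty(\R^3)$, then \eqref{eddy} and an integration by parts give
\begin{equation}\label{ZE}
Z_\lambda(\bG,\bG')=-\int_{\Omega_0}\bE^\bG\cdot\curl\bG'\,dx .
\end{equation}
So the electric field in the air gives $Z_\lambda$ when one argument is a coil. We first recover the remaining values, up to a term independent of $\lambda$. That term is
$$b(g,g')=\big\langle g',(\Lambda_{\sigma_1}^{-1}-\Lambda_{\sigma_2}^{-1})g\big\rangle,\qquad g,g'\in H^{-1/2}_\diamond(\partial D).$$

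\begin{lem}\label{lem:spec}
Let $\sigma_1,\sigma_2$ be Lipschitz in $D$, both with property {\rm (U)}. If the electric data agree for $\omega\in I$, then for all $\lambda>0$ and $\bG,\bG'\in H(\curl;\R^3)$,
\begin{equation}\label{Zdiff}
Z^1_\lambda(\bG,\bG')-Z^2_\lambda(\bG,\bG')=b(\bn\cdot\curl\bG,\,\bn\cdot\curl\bG') .
\end{equation}
\end{lem}
\debproof
We may take real fields, and we first consider one medium. For $\bv\in V_0$ and $\bj=\curl\bv$ we have $\|\bv\|^2_{L^2}=(N\bj,\overline\bj)$, and $N$ is compact on $L^2(D)$. So $a_0$ is coercive on $V_0$, and $V_0$ embeds compactly in $L^2(\R^3)$. Hence $V_0$ has a basis of real, $L^2$-orthonormal eigenfunctions $\bH_n$ with
$$a_0(\bH_n,\bv)=\lambda_n(\bH_n,\bv)\quad\forall\,\bv\in V,\qquad0<\lambda_n\to\infty .$$
An eigenfunction that vanishes in $O_s$ vanishes in $\Omega_0$, where it is harmonic. It then vanishes in a collar by (U), and in $D$ by unique continuation. Thus \emph{restriction to $O_s$ is injective on every eigenspace}.

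Let $\bG_*\in\bG+V$ be the divergence-free field with $a_0(\bG_*,\bv)=0$ for all $\bv\in V$. In $D$ we have $\rho\curl\bG_*=\nabla u$, where $u$ solves the conductivity equation with Neumann datum $g=\bn\cdot\curl\bG$. Hence $a_0(\bG_*,\bG'_*)=\langle g',\Lambda_\sigma^{-1}g\rangle$.

Put $\beta_n(\bG)=(\bG_*,\bH_n)$. For a coil, $\bG_*-\bG$ is a gradient, so $\beta_n(\bG)=(\bG,\bH_n)$. In general $\bG_*=\bG_\perp+\sum\beta_n(\bG)\bH_n$, where $\bG_\perp$ is the $L^2$ projection of $\bG$ on $V^\perp$ and does not depend on $\sigma$. Testing \eqref{weak} with the $\bH_n$ and with gradients shows that
$$\bH^\bG=\bG_*-\sum_n\frac{\lambda\,\beta_n(\bG)}{\lambda+\lambda_n}\bH_n .$$
It follows that
\begin{equation}\label{expan}
Z_\lambda(\bG,\bG')=\langle g',\Lambda_\sigma^{-1}g\rangle+\lambda(\bG_\perp,\bG'_\perp)+\sum_n\frac{\lambda\lambda_n}{\lambda+\lambda_n}\beta_n(\bG)\beta_n(\bG') .
\end{equation}
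This function is meromorphic in $\lambda\in\C$.

Now let $\bG\in C_0^\infty(O_s)$ and $\omega\in I$. By \eqref{eddy}, $\bE_1^\bG-\bE_2^\bG$ is harmonic in $\Omega_0$, so it vanishes there. By \eqref{ZE}, density and analyticity, $Z^1_\lambda(\bG,\bG')=Z^2_\lambda(\bG,\bG')$ for all $\bG'$ and all $\lambda$.

Fix $\nu>0$. Let $Y_k$ be the eigenspace of medium $k$ for the value $\nu$, possibly zero. Let $r_k:Y_k\to L^2(O_s)$ be the restriction, and put $\Pi_k\bG'=\sum_{\lambda_n=\nu}\beta_n(\bG')\bH_n\in Y_k$. Comparing residues at $\lambda=-\nu$ gives $r_1\Pi_1=r_2\Pi_2$. On $C_0^\infty(O_s)$ we have $\Pi_k=r_k^*$, so $r_1r_1^*=r_2r_2^*$. Both $r_k$ are injective, so the polar decomposition provides a unitary map $\mathcal U:Y_1\to Y_2$ with $r_2\,\mathcal U=r_1$. Using the injectivity of $r_2$ again, we get $\mathcal U\Pi_1=\Pi_2$. Therefore
$$(\Pi_1\bG,\Pi_1\bG')=(\Pi_2\bG,\Pi_2\bG')\qquad\mbox{for \emph{all} }\bG,\bG' .$$
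So the series in \eqref{expan} is the same for both media, which proves \eqref{Zdiff}.
\finproof

Since $b$ does not depend on $\lambda$, we may evaluate it as $\lambda\to+\infty$. In this limit the skin effect makes it local.

\begin{lem}\label{lem:local}
If \eqref{Zdiff} holds, then $b(\bn\cdot\curl\bG,\,\bn\cdot\curl\bG')=0$ whenever $\bG$ and $\bG'$ have disjoint compact supports.
\end{lem}
\debproof
We first remove the nonlocal coupling through the air. Fix $\lambda\ge1$, and let $a_{\lambda,D}$ be the form $a_\lambda$ with both integrals restricted to $D$. Let $\bK^\bG\in\bG+H_0(\curl;D)$ be the solution in $D$, and put $z_\lambda(\bG,\bG')=a_{\lambda,D}(\bK^\bG,\bG')$. This form is continuous on $H(\curl;D)$ and depends only on the tangential traces. We claim that
\begin{equation}\label{zdiff}
z^1_\lambda(\bG,\bG')-z^2_\lambda(\bG,\bG')=b(\bn\cdot\curl\bG,\,\bn\cdot\curl\bG') .
\end{equation}

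Taking a coil for $\bG'$ in \eqref{Zdiff} shows that $\bH_1^\bG=\bH_2^\bG$ in $\Omega_0$ for every $\bG$. In particular these fields have the same tangential trace. Also $\bn\cdot\curl\bH^\bG=\bn\cdot\curl\bG$, and in each medium
$$Z_\lambda(\bG,\bG')=z_\lambda(\bH^\bG,\bH^{\bG'})+\lambda\int_{\Omega_0}\bH^\bG\cdot\bH^{\bG'}dx .$$
So \eqref{zdiff} holds for arguments of the form $\bH_1^\bG|_D$. It suffices to show that these are dense among all solutions $\bK\in H(\curl;D)$ of the first medium.

Extend $\bK$ and $\rho_1\curl\bK$ to fields $\tilde\bK,\tilde\bE\in H(\curl;\R^3)$. Then $a_\lambda(\tilde\bK,\bv)=(\bF,\bv)$ for $\bv\in V$, where $\bF=\curl\tilde\bE+\lambda\tilde\bK$ vanishes in $D$. Choose $\bw_n\in C_0^\infty(\Omega_0)$ with $\lambda\bw_n\to\bF$ in $L^2$, and put $\bG_n=\tilde\bK-\bw_n$. Then $\bH_1^{\bG_n}=\bG_n-R_1(\bF-\lambda\bw_n)$ converges to $\bK$ in $H(\curl;D)$. This proves \eqref{zdiff}.

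Now let the supports of $\bG$ and $\bG'$ have distance $d>0$, and let both fields be real. In either medium put $\bK=\bK^\bG$ and $\eta=\dist(\cdot,\supp\bG)$. Since $e^{2\alpha\eta}\bK-\bG\in H_0(\curl;D)$, we have $a_{\lambda,D}(\bK,e^{2\alpha\eta}\bK)=a_{\lambda,D}(\bK,\bG)$. For $\alpha=c\sqrt\lambda$ with $c$ small, the Cauchy--Schwarz inequality gives
$$\int_De^{2\alpha\eta}\big(|\curl\bK|^2+\lambda|\bK|^2\big)dx\le C\lambda .$$
Hence $|z_\lambda(\bG,\bG')|\le C\lambda e^{-cd\sqrt\lambda}$. Let $\lambda\to\infty$ in \eqref{zdiff}.
\finproof

The form $b$ has negative order, and this is incompatible with locality.

\begin{lem}\label{lem:zero}
A bounded bilinear form $b$ on $H^{-1/2}_\diamond(\partial D)$ that satisfies the conclusion of Lemma \ref{lem:local} is zero.
\end{lem}
\debproof
Consider a chart in which $\partial D$ is the graph $x_3=\varphi(x')$ over a disc $\Sigma\subset\R^2$. We identify $g\in C_0^\infty(\Sigma)$ with the density $g\,dx'$ on the graph. Suppose that $g$ has mean zero and is supported in a connected open set $U\subset\Sigma$. Then $g=\partial_1\gamma_2-\partial_2\gamma_1$ for some $\gamma_1,\gamma_2\in C_0^\infty(U)$. Let $\vartheta$ be a cutoff with small support, equal to $1$ near $0$. The Lipschitz field
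$$\bG(x)=\vartheta\big(x_3-\varphi(x')\big)\,\big(\gamma_1(x'),\gamma_2(x'),0\big)$$
satisfies $\bn\cdot\curl\bG\,dS=\pm g\,dx'$. Therefore $b(g,g')=0$ if $g$ and $g'$ have mean zero and are supported in disjoint connected open sets.

Let $\Sigma'$ be the concentric disc of half the radius. Fix functions $g_0,g_0'$ of integral one, supported in two disjoint closed discs in $\Sigma\setminus\overline{\Sigma'}$. For $g,g'\in C_0^\infty(\Sigma')$ define
$$\tilde b(g,g')=b\Big(g-g_0\int g\,dx',\ g'-g_0'\int g'\,dx'\Big).$$
Four disjoint closed discs in $\Sigma$ can be joined in prescribed pairs by disjoint arcs. Hence $\tilde b(g,g')=0$ when $g$ and $g'$ are supported in disjoint closed discs in $\Sigma'$. The embedding $H^{1/2}(\partial D)\subset L^4(\partial D)$ also gives
$$|\tilde b(g,g')|\le C\|g\|_{L^{4/3}}\|g'\|_{L^{4/3}} .$$
Split arbitrary $g,g'\in C_0^\infty(\Sigma')$ by a partition of unity on a grid of size $\epsilon$. Only $O(\epsilon^{-2})$ pairs of neighboring pieces contribute, and each piece has $L^{4/3}$ norm $O(\epsilon^{3/2})$. Thus $\tilde b(g,g')=O(\epsilon)$, and so $\tilde b=0$.

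Finally let $g\in C_0^\infty(\Sigma')$ have mean zero, and represent $b(g,\cdot)$ by a function $u\in H^{1/2}(\partial D)$. We have just shown that $u$ is constant on the graph over $\Sigma'$. We can choose $\bG$ for $g$ with $\gamma_1,\gamma_2\in C_0^\infty(\Sigma')$. Any other point of $\partial D$ then lies outside $\supp\bG$. Applying the hypothesis to fields $\bG'$ constructed in a small chart around that point shows that $u$ is constant near it. As $\partial D$ is connected, $u$ is constant, that is, $b(g,\cdot)=0$.

Such $g$, taken from all charts, span a dense subspace of $H^{-1/2}_\diamond(\partial D)$, because a function that annihilates all of them is locally constant. Hence $b=0$.
\finproof

\begin{thm}\label{thm:band}
Let $\sigma_k$ be Lipschitz in $D_k$ for $k=1,2$, and suppose that the electric data agree for $\omega\in I$. If $D_1$ has a vertex, in particular if it is a polyhedron, then
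$$D_1=D_2\qquad\mbox{and}\qquad\sigma_1=\sigma_2 .$$
The same conclusion holds for conductors of any shape if both media have property {\rm (U)}. This is the case when both conductivities are generic in the sense of Theorem \ref{thm:generic}.
\end{thm}
\debproof
The magnetic data agree, so $D_1=D_2$ by Lemma \ref{lem:shape}. If there is a vertex, both media have property (U) by Theorem \ref{thm:vertex}. Lemmas \ref{lem:spec}, \ref{lem:local} and \ref{lem:zero} give $b=0$, that is, $\Lambda_{\sigma_1}=\Lambda_{\sigma_2}$. The theorem of Caro and Rogers yields $\sigma_1=\sigma_2$.
\finproof

\section{Concluding remarks}\label{sect6}
We have shown that contactless eddy current measurements determine a general three-dimensional conductivity once silent fields are excluded, and that one vertex, or a generic smooth conductivity, excludes them. Magnetic data at one frequency suffice when the surface layer is known. They also suffice when the conductor is a polyhedron with a homogeneous surface layer, and the recovery of the interior is then logarithmically stable. Electric data on a band of frequencies determine every Lipschitz conductivity on every polyhedron.

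Two questions remain open. The first is uniqueness of scalar conductivities in the exceptional configurations where (U) fails. These include the ball with a homogeneous surface layer. Our results also do not cover the flat interface in a box used in the experiments of \cite{CLZ}. By Remark \ref{rem:ball}, a proof for the ball must use the isotropy of the anomaly in an essential way. The second question is whether magnetic data alone determine a conductivity that is unknown and variable near the surface.

\end{document}
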